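# The Large $N$ Scaling Regime of $SU(N)$ Supersymmetric Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve pure $\mathcal N=2$ $SU(N)$ gauge theory in the large $N$ scaling regime of Douglas and Shenker, for an arbitrary positive analytic profile of monopole masses. Their scaling trajectory is the case of a constant profile. We give exact periods for a family of curves depending on an arbitrary function, and find a convergent $1/N$ expansion with multiple polylogarithms as coefficients. We obtain the dual prepotential up to an error $O(1/N^2)$, uniformly down to the massless monopole point. The terms of the strong coupling expansion, to all orders, sum to one trilogarithm for each monopole. We also determine the full matrix of gauge couplings and its limiting spectrum.

## 1. Introduction

The low energy theory of pure $\mathcal N=2$ $SU(N)$ Yang–Mills theory is known exactly [1,2]. At $N$ points of its moduli space, $N-1$ mutually local particles are massless, and these points become the confining vacua of the $\mathcal N=1$ theory. Douglas and Shenker [3] studied their neighborhood at large $N$. They found a scaling regime, with monopole masses $O(\Lambda/N)$, in which instantons and monopoles both remain important. They computed the masses and couplings along one line through it.

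The regime has $N-1$ dimensions, so at large $N$ a point in it is specified by a function. Set $\Lambda=1$ and write the monopole masses as $\sqrt2\,b_m$, with

$$b_m=\frac2N\,\beta(t_m)\sin t_m,\qquad t_m=\frac{\pi m}{N}.\tag{1.1}$$

The line of [3] has constant $\beta$.

Later work reached the other directions by expanding in the $b_m$. D'Hoker and Phong [4] found the cubic term of the prepotential. Edelstein and Mas [5] gave a recursive scheme, and Bonelli, Grassi and Tanzini [6] proposed a matrix model which generates the series. D'Hoker, Dumitrescu, Gerchkovitz and Nardoni [7] computed the complete quadratic term. In the scaling regime this expansion cannot be truncated: we will see that the cubic and higher terms contribute at the same order in $N$. Ferrari [8] studied the large $N$ limit on other one-dimensional sections of moduli space.

Here we treat any positive analytic $\beta$. Write $2\beta(t)\sin t=\sum_{k\ge1}B_k\sin kt$. Our main result is that the dual prepotential is $-i\mathcal F$, where

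$$\mathcal F=\frac{2N}{\pi}\sum_m b_m\sin t_m+\frac1{4\pi}\sum_{k\ge1}\frac{B_k^2}{k}+\frac1{2\pi N^2}\sum_m\sin^2t_m\;\Phi\big(2\beta(t_m)\big)+O(N^{-2}),\tag{1.2}$$

$$\Phi(z)=\mathrm{Li}_3(e^{-z})-\zeta(3)+\zeta(2)z-\frac{z^3}{6}.$$

The three terms are of order $N$, $1$ and $1/N$. The error is uniform as $\beta$ is scaled to zero, so (1.2) describes the crossover from the massless monopole point to semiclassical masses along every such ray.

Section 2 sets up the problem. Section 3 computes the periods of a family of curves exactly at finite $N$. It combines the polynomials of Bernstein and Szegő [9] with residue expansions of the kind used in [10] at weak coupling and in [4] at strong coupling. Section 4 derives (1.2), and Section 5 finds the coupling matrix. Section 6 checks (1.2) against [4,7] and interprets the trilogarithm.

## 2. The curve and its periods

The curve and differential are

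$$y^2=P(x)^2-1,\qquad P=\tfrac12\prod_{i=1}^N(x-\phi_i),\qquad \sum_i\phi_i=0,\qquad \lambda=\frac{x\,dP}{2\pi i\,y}.$$

We work on the real locus $\mathcal R$, where $P$ is real and $P^2-1$ has $2N$ distinct real zeros. The set $|P|\le1$ on the real axis consists of $N$ bands $I_i$, numbered from the right and separated by gaps $J_m$. The periods are

$$a_i=\frac1\pi\int_{I_i}\frac{x\,|dP|}{\sqrt{1-P^2}},\qquad A_m=\sum_{i\le m}a_i,\qquad b_m=\frac1\pi\int_{J_m}\operatorname{arccosh}|P|\,dx.\tag{2.1}$$

The $W$ masses are $\sqrt2\,|a_i-a_j|$. We take $a_{Dm}=-ib_m$. The prepotential and the dual couplings are then given by

$$\frac{\partial\mathcal F}{\partial b_m}=A_m,\qquad \tau^D=iC^{-1},\qquad C_{mn}=\frac{\partial b_m}{\partial A_n}.$$

At the massless monopole point $P$ is the Chebyshev polynomial $T_N(x/2)$ and $A_m=\frac{2N}\pi\sin t_m$. We set $\mathcal F=0$ there.

We use two known facts. First, the $b_m$ are the action variables of the periodic Toda chain, and $P\mapsto b$ is a diffeomorphism of $\mathcal R$ onto the orthant $b_m>0$ [11].

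Second, cut the $x$ plane along the gaps and the two outer half-lines. Then $\Theta=\arccos P$ maps it conformally onto the strip $0<\operatorname{Re}\Theta<\pi N$, with the slits

$$\Gamma_m=\pi m+i[-\ell_m,\ell_m],\qquad \cosh\ell_m=\max_{J_m}|P|\equiv e^{s_m},$$

removed. This is the classical comb map [12], which was applied to these curves in [13].

In these coordinates $C$ is a capacitance matrix, as is familiar for real curves. Vary $P$ by a real polynomial $\delta P$ of degree at most $N-2$. At fixed $\Theta$ we have $\delta x=-\delta P/P'$. Put

$$f=\frac1\pi\operatorname{Re}\int_0^\Theta\delta x\,d\Theta=\frac1\pi\operatorname{Re}\int\frac{\delta P\,dx}{\sin\Theta}.\tag{2.2}$$

The integrand is a holomorphic differential on the curve, real on the bands and imaginary on the cuts. So $f$ is single valued and harmonic, with finite Dirichlet integral. It vanishes on the walls of the strip and at infinity, and it equals $\delta A_m$ on $\Gamma_m$.

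Writing $\Theta=u+iv$, we have $b_m=\frac1{2\pi}\int_{\Gamma_m}(x_{\rm left}-x_{\rm right})\,dv$. The flux $-\oint\partial_nf$ out of $\Gamma_m$ is therefore $2\,\delta b_m$. Let $f$ have values $\xi_m$ on the slits. Let $g$ be any function of finite Dirichlet integral which vanishes on the walls and has constant values $\xi'_m$ on the slits. Green's formula gives

$$\int\nabla f\cdot\nabla g=2\,\xi'\cdot C\xi.\tag{2.3}$$

This has two consequences. By the Dirichlet principle, lengthening any slit increases $C$ as a quadratic form. Also,

$$b_n\le b'_n\ \text{ for all }n\quad\Longrightarrow\quad A_m\le A'_m\ \text{ for all }m.\tag{2.4}$$

To see this, take $\delta b\ge0$. A negative minimum of $f$ would be attained on a slit, and the flux out of that slit would be negative. So $\delta A\ge0$, and integrating along the segment from $b$ to $b'$ gives (2.4).

## 3. Periods at finite $N$

Fix $\eta$ and $M$. A *profile* is an even $2\pi$-periodic function $\sigma(\theta)$, real on the real axis and analytic for $|\operatorname{Im}\theta|\le\eta$, which in that strip satisfies

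$$\mu\le\operatorname{Re}\sigma,\qquad|\sigma|\le M\mu\qquad\text{for some }0<\mu\le1.$$

Every positive, even, periodic, real analytic function is a profile for suitable $\eta$ and $M$. It remains one, with the same $\eta$ and $M$, when multiplied by a number in $(0,1]$.

Put $\epsilon=1/N$. In this section and the next, $N$ exceeds a bound depending only on $\eta$ and $M$. All implied constants depend only on $\eta$ and $M$, and in particular not on $\mu$ or $m$. Estimates of analytic functions hold on a strip, which we narrow a finite number of times.

Given a profile, define

$$\sigma=\sum_{k\ge0}\sigma_k\cos k\theta,\qquad \chi=\sum_{k\ge1}\sigma_k\sin k\theta,\qquad h(z)=\exp\sum_{k\ge0}\sigma_kz^k=\sum_{k\ge0}h_kz^k,$$

and take the curve with

$$P(x)=\sum_{k=0}^{N-1}h_k\cos(N-k)\theta,\qquad x=e^{\epsilon\sigma_0}(2\cos\theta+\epsilon\sigma_1).\tag{3.1}$$

This is a polynomial in $x$. Since $h_0=e^{\sigma_0}$ and $h_1=\sigma_1h_0$, it has the required form $\frac12x^N+O(x^{N-2})$. The choice $\sigma=s$ is the trajectory of [3].

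Dropping the $h_k$ with $k\ge N$ changes $\sigma$ and $\chi$ by $O(\mu e^{-cN})$ for some $c>0$, and leaves $\sigma_0,\sigma_1$ alone. In this section $h,\sigma,\chi$ denote the truncated functions, so that exactly $P=e^{\sigma}\cos(N\theta-\chi)$. Change variables to

$$t=\theta-\epsilon\chi(\theta),\qquad S(t)=\sigma(\theta),\qquad X(t)=x,\qquad q(t)=e^{-2S(t)}.$$

The functions $S$ and $X$ are even, periodic, and analytic and bounded in a strip, and

$$P(X(t))=e^{S(t)}\cos Nt.\tag{3.2}$$

At $t_0,\dots,t_N$ the values of $P$ alternate in sign and exceed $1$ in modulus. Hence $P\in\mathcal R$, and $s_m=S(t_m)+O(\epsilon)$.

Narrow the strip until $|\arg q|\le\pi/4$. Then $|q|<1$, and $|1-q|^2\le1-(\sqrt2-1)|q|$ is bounded away from $1$. Also $1-q=O(\mu)$.

Let $\psi=Nt$ and $\partial=d/d\psi$, and define

$$D_n=\prod_{j=1}^{n-1}\Big(1+\frac{\partial^2}{4j^2}\Big).$$

We will show that the exact periods are

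$$a_i=\Big[X+\sum_{n\ge1}\frac1{4n^2}\,\partial D_n\big(q^n\,\partial X\big)\Big]_{t=t_{i-1/2}},\tag{3.3}$$

$$b_m=-\Big[\sum_{n\ge1}\frac1{2n}\,D_n\big((1-q)^n\,\partial X\big)\Big]_{t=t_m}.\tag{3.4}$$

Both calculations use the rectangle with sides $\operatorname{Re}u=\pm\pi/2$ and $\operatorname{Im}u=\pm1$, on which $|\sin u|\ge1$.

For (3.3), put $\psi=(i-\frac12)\pi+u$, so that $P^2=\sin^2u/q$. On the rectangle $|P|>1$. By Rouché's theorem it encloses just two branch points, the ends of $I_i$. With $c_n=4^{-n}\binom{2n}n$, we may expand

$$\frac{dP}{y}=d\log P-\sum_{n\ge1}\frac{c_n}{2n}\,d\big(P^{-2n}\big).$$

Integrating by parts gives

$$a_i=X(t_{i-1/2})+\sum_{n\ge1}\frac{c_n}{2n}\operatorname*{Res}_{u=0}\frac{q^n\,\partial X}{\sin^{2n}u}.$$

By (A.1), $\frac{c_n}{2n}\sin^{-2n}u=\frac1{4n^2}D_n\sin^{-2}u$. Moving $D_n$ onto the other factor and taking the residue at the double pole gives (3.3).

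For (3.4), put $\psi=m\pi+u$ and $p=1-q$. Let $\vartheta=\arccos(\cos u/\sqrt{1-p})$, on the branch equal to $u$ at $p=0$. On the rectangle $|p|<1\le|\sin^2u|$, so the expansion (A.3) converges there. The only branch points inside are the ends of $J_m$. On the upper and lower edges of this cut, $\vartheta=\pm i\operatorname{arccosh}|P|$. Since $\partial X<0$ along the cut,

$$b_m=\frac1{2\pi i}\oint\vartheta\,\partial X\,du=-\sum_{n\ge1}\frac1{2n}\operatorname*{Res}_{u=0}\big[p^n\,\partial X\;D_n\cot u\big].$$

Moving $D_n$ onto the other factor gives (3.4).

Each $\partial=\epsilon\,d/dt$ carries a power of $1/N$. Collect these powers using

$$\mathrm{Li}_{k_1,\dots,k_r}(z)=\sum_{n_1>\dots>n_r\ge1}\frac{z^{n_1}}{n_1^{k_1}\cdots n_r^{k_r}},$$

and write $\{2\}^r$ for a string of $r$ twos. Then

$$a_i=X+\sum_{r\ge1}4^{-r}\,\partial^{2r-1}\big[\mathrm{Li}_{\{2\}^r}(q)\,\partial X\big],\qquad b_m=-\frac12\sum_{r\ge0}4^{-r}\,\partial^{2r}\big[\mathrm{Li}_{1,\{2\}^r}(1-q)\,\partial X\big].\tag{3.5}$$

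These series converge. By the product formula for $\sinh$, the coefficient of $\partial^{2r}$ in $D_n$ lies between $0$ and $(\pi/2)^{2r}/(2r+1)!$. On a strip of half-width $\eta'$, Cauchy's estimate bounds $\partial^j$ by $j!\,(\epsilon/\eta')^j$. Finally, $\sum|q|^n/n^2\le\zeta(2)$ and $\sum|1-q|^n/n=O(\mu)$. So the double series converge absolutely, and geometrically in $r$ with ratio $(\pi\epsilon/2\eta')^2$.

When $h$ is a fixed polynomial, $S$ and $X$ are also analytic in $\epsilon$. The periods at fixed $t$ are then convergent power series in $1/N$.

We will need the first terms. Primes denote $d/dt$, and the right sides are evaluated at $t_m$:

$$b_m=-\epsilon\,SX'+O(\mu\epsilon^3\sin t_m),\tag{3.6}$$

$$A_m=\frac1{\pi\epsilon}\int_0^{t_m}X\,dt+\frac{\epsilon}{4\pi}X'\big[\mathrm{Li}_2(q)-\zeta(2)\big]+O(\epsilon^3).\tag{3.7}$$

The factor $\sin t_m$ appears in (3.6) because the remainder is an odd periodic function of $t$. To obtain (3.7), sum $a_i=X+\frac{\epsilon^2}4(\mathrm{Li}_2(q)X')'+O(\epsilon^4)$ over $i\le m$ with the midpoint Euler–Maclaurin formula. This supplies the term $-\pi\epsilon X'/24$. The boundary terms at $t=0$ vanish because $X'(0)=0$.

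## 4. The large $N$ limit

We now eliminate $\sigma$ in favor of the physical masses. Let $\beta$ be a profile, and consider the unique point of $\mathcal R$ at which (1.1) holds exactly. We will show that

$$A_m=\frac{2N}\pi\sin t_m+\frac1\pi\sum_{k\ge1}\frac{B_k}k\sin kt_m-\frac{\sin t_m}{2\pi N}\Big[\mathrm{Li}_2(e^{-2\beta})-\zeta(2)+2\beta^2\Big]_{t_m}+O(N^{-2}).\tag{4.1}$$

We first do this for the curves (3.1). Define the even analytic function

$$\gamma=-\frac{SX'}{2\sin t}.$$

By (3.6), it is their mass profile up to $O(\mu\epsilon^2)$.

Consider the variable

$$\omega=\theta-i\epsilon\log h(e^{-i\theta}).$$

The logarithm is analytic and $O(\mu)$ on a half-plane $\operatorname{Im}\theta\le\eta'$ with $\eta'>0$. So we can solve for $\theta(\omega)$ on a slightly smaller half-plane, which still contains the real axis.

As $\operatorname{Im}\theta\to-\infty$,

$$e^{i\omega}=e^{\epsilon\sigma_0}(e^{i\theta}+\epsilon\sigma_1)+o(1)=x+o(1).$$

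Thus $x-2\cos\omega$ is periodic, vanishes at infinity, and is $O(\mu\epsilon)$ on the boundary of the half-plane. It follows that

$$x=2\cos\omega+\epsilon\sum_{k\ge1}\tilde B_ke^{-ik\omega},\qquad\tilde B_k=O(\mu e^{-ck}).\tag{4.2}$$

The $\tilde B_k$ are real because the $h_k$ are.

For real $\theta$ we have $\omega=t-i\epsilon S(t)$, and $x=X(t)$ is real. The real and imaginary parts of (4.2), and the real part of $\int x\,d\omega$, give

$$\begin{aligned}X&=2\cos t\cosh\epsilon S+\epsilon\sum\tilde B_ke^{-k\epsilon S}\cos kt,\\0&=2\sin t\sinh\epsilon S-\epsilon\sum\tilde B_ke^{-k\epsilon S}\sin kt,\\\int_0^tX\,dt&=2\sin t\cosh\epsilon S+\epsilon\sum\frac{\tilde B_k}ke^{-k\epsilon S}\sin kt.\end{aligned}$$

Put $\tilde B=\sum\tilde B_k\sin kt$. The first two equations say that

$$-X'=2\sin t+\epsilon\sum k\tilde B_k\sin kt+O(\epsilon^2),$$

$$2S\sin t=\tilde B-\epsilon S\sum k\tilde B_k\sin kt+O(\mu\epsilon^2).$$

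The terms of order $\epsilon$ cancel in $-SX'$, leaving

$$2\gamma\sin t=\tilde B+O(\mu\epsilon^2),\qquad S=\gamma+O(\mu\epsilon).$$

In the third equation the coefficient of $\epsilon^2$ is $S^2\sin t-S\tilde B$, which is $-\gamma^2\sin t+O(\epsilon)$. Hence

$$\int_0^tX\,dt=2\sin t+\epsilon\sum\frac{\tilde B_k}k\sin kt-\epsilon^2\gamma^2\sin t+O(\epsilon^3).$$

Now substitute in (3.7). We may replace $S$ by $\gamma$ in the dilogarithm, since $S/\gamma=1+O(\epsilon)$ and $z\frac{d}{dz}\mathrm{Li}_2(e^{-z})$ is bounded for $z>0$. The result is (4.1) with $\gamma$ in place of $\beta$.

It remains to reach a prescribed $\beta$. From $\theta=t+\epsilon\chi(t)+O(\mu\epsilon^2)$ and (3.1) we find

$$\gamma=\sigma+\epsilon\,Q[\sigma]+O(\mu\epsilon^2),\qquad Q[\sigma]=\sigma_0\sigma+\frac{(\sigma\chi\sin t)'}{\sin t}.$$

The exponentially small effect of truncating $h$ is absorbed in the error. Choose

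$$\sigma^\pm=\beta-\epsilon\,Q[\beta]\pm K\epsilon^2\beta.$$

These are profiles, with slightly changed $\eta$ and $M$. Since $Q$ is quadratic,

$$\gamma^\pm=\beta\pm K\epsilon^2\beta+O(\mu\epsilon^2).$$

The implied constants here and in (3.6) are independent of $K$ once $N$ is large enough. Since $\beta\ge\mu$, we can fix $K$ so that the masses of the two curves satisfy $b^-_m\le b_m\le b^+_m$ for every $m$.

By (2.4), $A^-_m\le A_m\le A^+_m$. Both bounds equal the right side of (4.1) up to $O(\epsilon^2)$, which establishes (4.1).

The error is uniform along the ray $\nu\beta$, $0<\nu\le1$, so we may integrate:

$$\mathcal F=\int_0^1d\nu\sum_mb_m\,A_m(\nu b).$$

Since $\sum_m b_m=O(1)$, the error remains $O(N^{-2})$. The linear term of (4.1) gives the second term of (1.2), because $\sum_mb_m\sin kt_m=B_k/2$ for $k<N$, up to exponentially small corrections. The terms with $k\ge N$ are exponentially small. The bracket in (4.1) is $-\Phi'(2\beta)$, and it gives the third term. This completes the derivation of (1.2).

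## 5. The gauge couplings

Smooth variations of $\beta$ probe only the long wavelength modes of $C$. To find the whole matrix we need a separate argument.

We first recall the solution of [3] for a constant profile $s$, for which $P=e^s\cos\psi$. For $\kappa=k/N$ with $1\le k<N$, take

$$\delta P\,dx=e^s\sin\big((1-\kappa)\psi\big)\,d\psi.$$

Centering the period integrals on each band and gap gives $\delta a_i=F\cos kt_{i-1/2}$ and $\delta b_m=G\sin kt_m$. Here

$$F=\frac1\pi\int\frac{\cos(1-\kappa)u\;du}{\sqrt{q-\sin^2u}}={}_2F_1\big(\tfrac\kappa2,1-\tfrac\kappa2;1;q\big),\qquad q=e^{-2s}.$$

The integral runs over the interval about $0$ on which the root is real, and $G$ is the same function of $1-q$. Summing over $i$ gives $\delta A_m=F\sin kt_m/(2\sin\frac{\pi\kappa}2)$. The matrix $C$ on this trajectory is therefore

$$C^*_{mn}(s)=\frac2N\sum_{k=1}^{N-1}c\big(\tfrac kN,s\big)\sin kt_m\sin kt_n,\qquad c(\kappa,s)=2\sin\frac{\pi\kappa}2\;\frac GF.\tag{5.1}$$

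Since $C$ increases with the slit lengths, at every point of $\mathcal R$ and for every $N$ we have, as quadratic forms,

$$C^*(\min_m s_m)\le C\le C^*(\max_m s_m).\tag{5.2}$$

Now suppose that

$$0<s_-\le s_m\le s_+,\qquad|s_{m+1}-s_m|\le L/N.$$

This holds for the curves (3.1) at fixed $\sigma$, but it does not require analyticity. We will show that each row of $C$ is given by (5.1) at the local value of $s$:

$$C_{mn}=C^*_{mn}(s_m)+E_{mn},\qquad\|E\|=O\Big(\frac{\log N}N\Big).\tag{5.3}$$

Here $\|E\|$ is the operator norm, and the constants depend only on $s_\pm$ and $L$.

Fix $m$. Let $f^*$ be the harmonic function in the strip with all slits of half-length $\ell_m$, equal to $1$ on the $m$'th slit and to $0$ on the other slits and the walls. For the variations above, $\delta x=\sin((1-\kappa)\psi)/\sin\psi$. By (2.2), $f^*$ is then the real part of a function whose $\Theta$ derivative is $R(\psi)/\sin\psi$, where

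$$R(\psi)=\frac2N\sum_{k=1}^{N-1}g\big(\tfrac kN\big)\sin kt_m\,\sin\big((1-\tfrac kN)\psi\big),\qquad g(\kappa)=\frac{2\sin(\pi\kappa/2)}{\pi F}.$$

The function $g$ is smooth on $[0,2]$, is symmetric about $1$, and vanishes at both ends. Poisson summation gives

$$R=(-1)^{m+1}\sum_{l\in\mathbb Z}\big[\hat g(\psi-\pi m+2\pi Nl)-\hat g(\psi+\pi m+2\pi Nl)\big],$$

$$\hat g(\psi)=\frac12\int_{-1}^1g(1-\nu)\,e^{i\nu\psi}\,d\nu.$$

Two integrations by parts show that $\hat g=O\big((1+|\psi|)^{-2}\big)$ when $\operatorname{Im}\psi$ is bounded.

Let $H=2\operatorname{arccosh}e^{s_+}$, and let $\Omega_j$ be the cell $\pi(j-1)<u<\pi j$, $|v|<H$. Its image in the $\psi$ plane has the same range of real parts and bounded imaginary part. Using $|d\Theta/d\psi|^2=|\sin\psi|^2/|\cos^2\psi-q|$, we obtain

$$\int_{\Omega_j}|\nabla f^*|^2=\int\frac{|R|^2\,d^2\psi}{|\cos^2\psi-q|}=O\big((1+|j-m|)^{-4}\big).\tag{5.4}$$

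The singularities of the integrand are integrable, since the zeros of $\cos^2\psi-q$ are simple.

Next we deform this domain into the actual one. Let $\ell(u)$ interpolate the $\ell_n$ linearly, and be constant on the two end cells. Let $\Psi$ preserve $u$ and be odd and piecewise linear in $v$. It sends $v=0,\ell_m,H$ to $0,\ell(u),H$, and is the identity for $|v|\ge H$. This map is uniformly bi-Lipschitz and preserves each cell. On $\Omega_j$ its Jacobian matrix differs from the identity by $O\big((1+|j-m|)/N\big)$.

Let $f$ be the actual harmonic function with values $\xi_n$ on the slits. Applying (2.3) in each of the two domains gives

$$2(C\xi)_m=\int\nabla f\cdot\nabla(f^*\circ\Psi^{-1}),\qquad 2\big(C^*(s_m)\xi\big)_m=\int\nabla(f\circ\Psi)\cdot\nabla f^*.$$

After a change of variables, these integrals differ only through the Jacobian matrix. By (5.4) and the Cauchy–Schwarz inequality,

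$$|(E\xi)_m|\le\frac{\rm const}N\sum_j\frac{\|\nabla f\|_{L^2(\Omega_j)}}{1+|j-m|}.$$

Young's convolution inequality now bounds $\|E\xi\|$ by ${\rm const}\cdot N^{-1}\log N\,\|\nabla f\|$. Finally, $\|\nabla f\|^2=2\,\xi\cdot C\xi=O(\|\xi\|^2)$ by (5.2). This gives (5.3).

The spectrum follows by the method of Kac, Murdock and Szegő [14]. Suppose $s_m=\sigma(t_m)+O(1/N)$ with $\sigma$ continuous. The entries of $C^*(s)$ have the form $\hat c(m-n)-\hat c(m+n)$, where $\hat c$ is the discrete Fourier transform of $c(|\kappa|,s)$. This function of $\kappa$ is continuous and piecewise smooth, so $\hat c(j)$ decays as the inverse square of the distance from $j$ to $2N\mathbb Z$.

Hence, for each power $r$, $(C^r)_{mm}\to\int_0^1c(\kappa,\sigma(t))^r\,d\kappa$ as $t_m\to t\in(0,\pi)$. The matrices $C$ are symmetric and uniformly bounded. For every continuous function $\varphi$ we conclude that

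$$\lim_{N\to\infty}\frac1N\operatorname{tr}\varphi(C)=\frac1\pi\int_0^\pi dt\int_0^1d\kappa\;\varphi\big(c(\kappa,\sigma(t))\big).\tag{5.5}$$

## 6. Physics in the scaling regime

We first compare with earlier results.

For a constant profile $s$, (3.6) gives $b_m\simeq(2s/N)\sin t_m$. This agrees with [7]; the coefficient is printed as $4$ in [3].

For general $\beta$ we can expand about the massless monopole point. From $\Phi''(z)=-\log(e^z-1)$,

$$\Phi(z)=z^2\Big(\frac34-\frac12\log z\Big)-\frac{z^3}{12}-\frac{z^4}{288}+\cdots.\tag{6.1}$$

The linear term in (4.1) is an integral of $\beta\sin t$ against a logarithmic kernel. The trapezoidal rule for such kernels [15] converts it into a sum, with error $O(N^{-3})$. Through first order in $b$, the displayed terms of (4.1) become

$$A_m=\frac{2N}\pi\sin t_m-\frac{b_m}{2\pi}\Big[\log\frac{b_m}{16N\sin^3t_m}-1\Big]+\frac1\pi\sum_{n\ne m}b_n\log\left|\frac{\sin\frac12(t_m+t_n)}{\sin\frac12(t_m-t_n)}\right|.$$

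This is the threshold matrix of [7], including its diagonal entries.

In our conventions the cubic term of [4] is

$$\frac1{32\pi N}\Big[\sum_m\frac{b_m^3}{\sin^3t_m}-4\sum_{m\ne n}\frac{b_m^2\,b_n\sin t_n}{(\cos t_m-\cos t_n)^2}\Big].$$

For smooth $\beta$ and large $N$ it is dominated by $n$ near $m$. Using $\sum_{j\ne0}j^{-2}=\pi^2/3$, it becomes $-\frac N{24\pi}\sum_mb_m^3/\sin t_m$. This is exactly the contribution of $-z^3/12$ to (1.2). The remaining terms of (6.1) enter at the same order in $N$.

The trilogarithm has a simple interpretation. By (3.5), the $W$ boson associated with the $m$'th gap has central charge

$$w_m=a_m-a_{m+1}\simeq\frac{2\pi}N\sin t_m.$$

The argument of $\Phi$ is thus $z=2\pi b_m/w_m$ at leading order. The local term in (1.2) contributes to $\partial^2\mathcal F/\partial b_m^2$ the amount

$$-\frac1{2\pi}\log(e^z-1)=-\frac z{4\pi}-\frac1{2\pi}\log\Big[z\prod_{n\ge1}\Big(1+\frac{b_m^2}{n^2w_m^2}\Big)\Big].\tag{6.2}$$

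Up to a constant, the last term is $-\frac1{2\pi}\sum_{n\in\mathbb Z}\log|a_{Dm}+nw_m|$. This is the one-loop contribution of a tower of dyons, each a monopole carrying $n$ units of $W$ charge. The trilogarithm of the resolved conifold arises from a tower of states in the same way [16].

Douglas and Shenker asked whether the unexpected structure in their magnetic couplings could be a one-loop effect. Equation (6.2) shows that the local part of the answer has exactly that form. This is an interpretation of the result, and we have not derived it from a dyon Lagrangian. It also explains why the series (6.1) has radius of convergence $2\pi$: it fails when a monopole becomes as heavy as the neighboring $W$ boson.

## 7. Conclusions

We have extended the solution of the scaling regime from a single trajectory to an arbitrary positive analytic profile of monopole masses. The curves (3.1) have the exact periods (3.3) and (3.4), with convergent $1/N$ expansions. In terms of the masses, the prepotential is (1.2), in which the only nonlocal term through order $1/N$ is quadratic. The coupling matrix is given by (5.3), and its spectrum by (5.5).

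The derivations take the curve of [1,2] as given and apply on its real locus. They do not cover masses which vary rapidly with $m$, or profiles which vanish somewhere without vanishing everywhere. Unlike (1.2), the estimate (5.3) is not claimed to be uniform as the monopoles become massless. Rapidly varying masses should lead locally to curves of infinite genus, and it would be interesting to know what replaces the trilogarithm there.

## Appendix A. Trigonometric identities

Let $c_n=4^{-n}\binom{2n}n$ and $\partial=d/du$. From

$$(\partial^2+4j^2)\sin^{-2j}u=2j(2j+1)\sin^{-2j-2}u$$

we obtain by induction

$$D_n\sin^{-2}u=2n\,c_n\sin^{-2n}u.\tag{A.1}$$

Since $D_{n+1}-D_n=\partial^2D_n/4n^2$ and $\partial\cot u=-\sin^{-2}u$, this implies

$$(D_{n+1}-D_n)\cot u=\frac{c_n\cos u}{\sin^{2n+1}u}.$$

Summing over $n$,

$$D_n\cot u=\sum_{l=0}^{n-1}\frac{c_l\cos u}{\sin^{2l+1}u}.\tag{A.2}$$

For $\vartheta=\arccos(\cos u/\sqrt{1-p})$, regarded as a function of independent variables $u$ and $p$,

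$$\frac{\partial\vartheta}{\partial p}=-\frac{\cos u}{2(1-p)\sqrt{\sin^2u-p}}=-\frac12\sum_{n\ge1}p^{n-1}D_n\cot u.$$

The last step expands both factors in $p$ and uses (A.2). Therefore

$$\vartheta=u-\sum_{n\ge1}\frac{p^n}{2n}\,D_n\cot u,\qquad|p|<\min(1,|\sin u|^2).\tag{A.3}$$
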